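\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Infinite sums and products]{Infinite sums and products in the rationals and the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

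\begin{abstract}
We prove that there is a finite coloring of the complex numbers for which no infinite set has all of its finite sums and pairwise products of one color. Restricted to the rationals, this answers a question of Hindman, Ivan, and Leader. Restricted to the reals, it shows that a theorem of Bergelson, Hindman, and Leader on measurable colorings does not extend to arbitrary colorings. Moreover we show that in a number field it is enough to consider the elements of the set together with their pairwise sums and products.
\end{abstract}

\maketitle

\section{Introduction}\label{Section: introduction}

Let $K$ be a field, and let $\vec{x}=(x_n)_{n\in\omega}$ be a sequence in $K$. We write $\FS(\vec{x})$ and $\FP(\vec{x})$ for the sets of all sums
$\sum_{i\in a}x_i$ and of all products $\prod_{i\in a}x_i$, where $a$ is a nonempty finite subset of $\omega$. We will also need the smaller configuration
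\begin{equation*}
\SP(\vec{x})=\{x_n:n\in\omega\}\cup\{x_n+x_m:n<m\}\cup\{x_nx_m:n<m\}.
\end{equation*}
By a \emph{coloring} we always mean a function with finitely many values. The \emph{infinite sums and products problem} for $K$ asks whether every coloring of $K$ is constant on $\FS(\vec{x})\cup\FP(\vec{x})$ for some injective sequence $\vec{x}$.

By Hindman's theorem \cite{Hindman-FS}, each of the two operations can be handled separately. In $\N$ they cannot be handled by a single sequence, as Hindman showed in \cite{Hindman-counter} and \cite{Hindman-pairwise}. For fields the evidence has pointed both ways. Bergelson, Hindman, and Leader proved in \cite{BHL} that the answer for $\R$ is positive if the color classes are all Lebesgue measurable, or all have the Baire property. They left the case of arbitrary colorings open, and gave a counterexample in the dyadic rationals. The analogous statement for finite sequences is true in $\Q$, by work of Bowen and Sabok \cite{Bowen-Sabok} for two terms and of Alweiss \cite{Alweiss} in general (see also \cite{Moreira}, and \cite{Griffin} for other infinite configurations).

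The closest earlier work is that of Hindman, Ivan, and Leader \cite{HIL}. Among other partial results, they found a coloring of the rationals that excludes every sequence whose denominators involve only finitely many primes, and they asked what happens without this restriction. To our knowledge the problem has remained open for both $\Q$ and $\R$. We settle both cases with one coloring.

\begin{theorem}\label{Theorem: complex}
There is a coloring of $\C$ such that, for every injective sequence $\vec{x}$ in $\C$, the set
\begin{equation*}
\FS(\vec{x})\cup\{x_nx_m:n<m\}
\end{equation*}
is not monochromatic. In particular the infinite sums and products problem has a negative answer for $\Q$, for $\R$, and for $\C$.
\end{theorem}

For the rationals, sums of more than two terms are not needed.

\begin{theorem}\label{Theorem: number fields}
If $K$ is $\Q$ or any other number field, then there is a coloring of $K$ such that $\SP(\vec{x})$ is not monochromatic for any injective sequence $\vec{x}$ in $K$.
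\end{theorem}

Both theorems will be deduced from a single statement, which involves the following notions.

\begin{definition}\label{Definition: null}
Let $K$ be a subfield of $\C$. A sequence $\vec{x}$ in $K$ is \emph{homogeneous} for a coloring $c$ of $K^\times$ if $\vec{x}$ is injective, $0\notin\SP(\vec{x})$, and $c$ is constant on $\SP(\vec{x})$.

A \emph{norm} on $K$ is a function $\nu:K\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\nu(-z)=\nu(z)$ and $\nu(z+z')\leq\nu(z)+\nu(z')$. A sequence $\vec{x}$ is \emph{$\nu$-null} if
\begin{equation*}
\lim_{m}\nu(x_m)=0\qquad\text{and}\qquad\lim_m\nu(x_nx_m)=0\ \text{ for every }n.
\end{equation*}
\end{definition}

\begin{remark}\label{Remark: subsequences}
Being homogeneous and being $\nu$-null are inherited by subsequences. A sequence that is homogeneous for a product of finitely many colorings is homogeneous for each factor. We will use these facts without further mention.
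\end{remark}

\begin{theorem}\label{Theorem: null}
If $K$ is a subfield of $\C$ and $\nu$ is a norm on $K$, then there is a coloring of $K^\times$ with no $\nu$-null homogeneous sequence.
\end{theorem}

Our starting point is the method of Fern\'andez Bret\'on and Lupini in \cite[Section 3]{FL}. In order to study strongly summable ultrafilters, they embed an abelian group in a direct sum of circles and select a leading coordinate of each element. They then color an element by the position of this coordinate on a geometric scale, reading the index of the scale modulo a fixed integer. On a monochromatic set the index becomes a \emph{rank function}, so that a sum of two elements remembers the rank of one of them.

We apply such a rank to $\log|z|$, regarded as a point of the circle. When $y$ is much smaller than $x$, monochromaticity forces $x+y$ and $xy$ to have the same rank. This common rank names a multiplicative character $\psi$ for which $\psi(x)$ is far from $0$. Next we attach to each number an algebraic leading coordinate, which for a rational number is the leading digit at the largest prime of the denominator. Adding $x$ to $y$ does not change this coordinate, while multiplying by $x$ multiplies it by $x$. Evaluating $\psi$, or a character close to $\psi$, at the leading coordinate therefore separates $x+y$ from $xy$.

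Three auxiliary devices have precedents. Comparing an additive scale with a multiplicative one, as in Lemma \ref{Lemma: comparison}, is in the spirit of \cite{Hindman-pairwise} and \cite{HIL}. Quadratic phases, which appear in Proposition \ref{Proposition: complex null}, were used to relate sums and products by Green and Sanders \cite{Green-Sanders}. Selecting the closest pair in a finite set of reals, as in Lemma \ref{Lemma: variables}, is familiar from colorings of uncountable groups, see \cite{Komjath} and \cite{FR}. The only step of the proof that is not self-contained is the use of textbook facts on derivations, absolute values, and characters, besides Ramsey's theorem.

Theorem \ref{Theorem: complex} covers all fields of characteristic zero and cardinality at most $2^{\aleph_0}$. Our argument uses this bound, but we expect it to be unnecessary.

\begin{conjecture}
The infinite sums and products problem has a negative answer for every field of characteristic zero.
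\end{conjecture}

The plan of the paper is the following. Section \ref{Section: circle} introduces the colorings of the circle on which everything else is built. In Section \ref{Section: null} we find colorings that force a sequence to be null. Section \ref{Section: leading} contains two lemmas for separating sums from products, and in Section \ref{Section: complex} we construct the functions on $\C$ to which they will be applied. The three theorems are proved in Section \ref{Section: main}. Lastly, Section \ref{Section: ultrafilters} gives the consequences for other fields and for ultrafilters.

\section{Ranks on the circle}\label{Section: circle}

Let $\T=\R/\Z$, written additively, and let $\|t\|$ be the distance from $t$ to $0$ in $\T$. When a real number appears where an element of $\T$ is expected, it stands for its class modulo $\Z$. Representing $t\in\T$ in $[0,1)$, put $\alpha(t)=\lfloor 8t\rfloor$. Thus
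\begin{equation}\label{Equation: arcs}
\alpha(s)=\alpha(t)\quad\text{implies}\quad\|s-t\|<1/8.
\end{equation}

\begin{definition}
The \emph{rank} of a nonzero $t\in\T$ is the integer
\begin{equation*}
\rho(t)=\lfloor-2\log_2\|t\|\rfloor\geq2.
\end{equation*}
The coloring $\gamma$ of $\T$ is given by $\gamma(t)=(\alpha(t),\rho(t)\bmod4)$ for $t\neq0$, while $0$ receives a color of its own. For an integer $r\geq2$ we let $N_r=\lfloor2^{r/2-1}\rfloor$.
\end{definition}

This is a variant of the partition into the sets $Q_{i,j}$ in \cite[Section 3]{FL}.

\begin{lemma}\label{Lemma: pairs}
Let $(t_n)$ be a sequence in $\T$. If all the points $t_n$ and $t_n+t_m$, for $n<m$, have the same color under $\gamma$, then $t_n\to0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $t_n\to t\neq0$. By \eqref{Equation: arcs} we have $\|t\|\leq1/8$, and hence $\|2t\|=2\|t\|$. So for large $n<m$ the number $-2\log_2\|t_n\|$ exceeds $-2\log_2\|t_n+t_m\|$ by an amount strictly between $1$ and $3$. It follows that $\rho(t_n)-\rho(t_n+t_m)\in\{1,2,3\}$, a contradiction.
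\end{proof}

\begin{lemma}\label{Lemma: rank}
Suppose that $(s_m)$ and $(s'_m)$ converge in $\T$ to the same point $t\neq0$, and that $\gamma(s_m)=\gamma(s'_m)$ for all $m$. Then there is $r\geq2$ such that $\rho(s_m)=\rho(s'_m)=r$ for infinitely many $m$, and $\|N_rt\|>1/8$.
\end{lemma}

\begin{proof}
For large $m$ both ranks belong to $\{\rho(t)-1,\rho(t)\}$. Being congruent modulo $4$, they are equal. Let $r$ be a common value that occurs infinitely often. Passing to the limit gives $2^{-(r+1)/2}\leq\|t\|\leq2^{-r/2}$. Since $2^{r/2-2}\leq N_r\leq2^{r/2-1}$, we obtain $2^{-5/2}\leq N_r\|t\|\leq1/2$. Therefore $\|N_rt\|=N_r\|t\|>1/8$.
\end{proof}

\begin{lemma}\label{Lemma: diameter}
Let $(t_n)$ be a sequence in $\T$ whose set of finite sums has diameter at most $1/4$. Then $t_n\to0$.
\end{lemma}

\begin{proof}
Let $t$ be a limit of a subsequence. For every $k\geq1$ the point $kt$ lies in the closure of the set of finite sums. Hence $\|kt\|=\|(k+1)t-t\|\leq1/4$ for all $k\geq1$. If $t\neq0$, the least $k$ with $k\|t\|>1/4$ satisfies $k\|t\|\leq1/2$, and then $\|kt\|>1/4$. So $t=0$.
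\end{proof}

\section{Null sequences}\label{Section: null}

We first show that, for a suitable norm on $\C$, a condition on sums alone already controls the pairwise products.

\begin{proposition}\label{Proposition: complex null}
There are a norm $\nu$ on $\C$ and a coloring of $\C$ such that every sequence $\vec{x}$ with $\FS(\vec{x})$ monochromatic is $\nu$-null.
\end{proposition}

\begin{proof}
Write $\R=\Q\oplus V$ as a vector space over $\Q$. The additive group of $\C$ is isomorphic to $V$, and $V$ maps injectively into $\T$. So there is an injective homomorphism $\chi:(\C,+)\to\T$, and $\nu(z)=\|\chi(z)\|$ is a norm. Color $z$ by the pair
\begin{equation*}
\bigl(\alpha(\chi(z)),\ \alpha(\chi(z^2/2))\bigr).
\end{equation*}
Suppose that $\FS(\vec{x})$ is monochromatic. The first coordinate and Lemma \ref{Lemma: diameter} give $\chi(x_m)\to0$. Now fix $n$, and let $s$ be a finite sum of the sequence $(x_m)_{m>n}$. Both $s$ and $x_n+s$ belong to $\FS(\vec{x})$, so the second coordinate gives
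\begin{equation*}
\|\chi(x_n^2/2)+\chi(x_ns)\|=\|\chi((x_n+s)^2/2)-\chi(s^2/2)\|<1/8.
\end{equation*}
The points $\chi(x_ns)$ therefore form a set of diameter at most $1/4$. They are exactly the finite sums of the sequence $(\chi(x_nx_m))_{m>n}$, which thus tends to $0$ by Lemma \ref{Lemma: diameter}.
\end{proof}

In a number field the same conclusion can be reached using only sums of two terms.

\begin{lemma}\label{Lemma: solenoid}
There is a coloring of $\Q$ with the following property. If all the rationals $q_n$ and $q_n+q_m$, for $n<m$, have the same color, then $\|sq_n\|\to0$ for every $s\in\Q$.
\end{lemma}

\begin{proof}
For each odd prime $p$ choose $\delta_p:\mathbb{F}_p^\times\to\{0,1,2\}$ with $\delta_p(2d)\neq\delta_p(d)$ for all $d$. This is possible because the graph joining $d$ to $2d$ has no loops and has degrees at most $2$. Given an integer $u\neq0$, let $p^e$ be the least power of an odd prime that does not divide $u$, and let $d\in\mathbb{F}_p^\times$ be the class of $u/p^{e-1}$. Color $u$ by $\delta_p(d)$ and by the parity of its $2$-adic valuation. Give the integer $0$ a new color. Finally, color $q\in\Q$ by $\gamma(q)$ and by the color of the integer $[q]=\lfloor q+1/2\rfloor$.

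Let $(q_n)$ be as in the statement, and put $u_n=[q_n]$. By Lemma \ref{Lemma: pairs} we have $q_n-u_n\to0$ in $\R$. In particular $[q_n+q_m]=u_n+u_m$ for large $n<m$. It is enough to show that $u_n\to0$ in the profinite completion $\widehat{\Z}$, since then $su_n$ is eventually an integer.

If not, we may assume that $u_n\to\sigma\neq0$ in $\widehat{\Z}$. If the $2$-adic component of $\sigma$ is nonzero, then for large $n<m$ the $2$-adic valuations of $u_n$ and $u_n+u_m$ differ by $1$. Otherwise there is a least power $p^e$ of an odd prime that does not divide $\sigma$. For large $n<m$ it is also the least such power for $u_n$ and for $u_n+u_m$, and the corresponding elements of $\mathbb{F}_p^\times$ have the form $d$ and $2d$. In both cases $q_n$ and $q_n+q_m$ have different colors.
\end{proof}

\begin{proposition}\label{Proposition: number field null}
If $K\subset\C$ is a number field, then there are a norm $\nu$ on $K$ and a coloring of $K^\times$ for which every homogeneous sequence is $\nu$-null.
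\end{proposition}

\begin{proof}
Let $\pi_1,\ldots,\pi_d:K\to\Q$ be the coordinate functions of a basis of $K$ over $\Q$. Color $z$ by the colors that Lemma \ref{Lemma: solenoid} gives to $\pi_1(z),\ldots,\pi_d(z)$, and set
\begin{equation*}
\nu(z)=\sum_{i=1}^d\sum_{k=1}^\infty2^{-k}\|\pi_i(z)/k\|.
\end{equation*}
This is a norm. Let $\vec{x}$ be homogeneous and let $x\in K$. Each $\pi_i(xx_m)/k$ is a linear combination of $\pi_1(x_m),\ldots,\pi_d(x_m)$ with rational coefficients that do not depend on $m$. So it tends to $0$ in $\T$, and hence $\nu(xx_m)\to0$. Now take $x=1$ and $x=x_n$.
\end{proof}

\section{Logarithms and leading terms}\label{Section: leading}

In this section $\lambda$ ranges over $\{1,\sqrt2\}$. The reason for using two values is that, for every real $a\neq0$, at least one of the numbers $\lambda a$ is not an integer.

The first lemma concerns functions that behave along a sequence as $\log|z|$ does along a sequence tending to infinity.

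\begin{lemma}\label{Lemma: comparison}
Let $\nu$ be a norm on a subfield $K$ of $\C$, and let $h:K^\times\to\R$ be any function. There is a coloring of $K^\times$ for which no $\nu$-null homogeneous sequence $\vec{x}$ satisfies both of the following conditions:
\begin{enumerate}
\item $h(x_n)\neq0$ and $h(x_nx_m)=h(x_n)+h(x_m)$ whenever $n<m$;
\item either $h(x_n)$ is constant, or $\lim_m\bigl(h(x_0+x_m)-h(x_m)\bigr)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\lambda$, let the color of $z$ record $\gamma(\lambda h(z))$ and whether or not
\begin{equation}\label{Equation: comparison}
\nu(z)>\|\lambda h(z)\|.
\end{equation}
Suppose that $\vec{x}$ is $\nu$-null, homogeneous, and satisfies (1) and (2). Choose $\lambda$ with $\|\lambda h(x_0)\|>0$. By (1) and Lemma \ref{Lemma: pairs} we have $\|\lambda h(x_m)\|\to0$. Thus $h(x_n)$ is not constant, and the second alternative in (2) holds. As $m\to\infty$ we obtain
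\begin{align*}
\nu(x_0+x_m)&\to\nu(x_0)>0,&\|\lambda h(x_0+x_m)\|&\to0,\\
\nu(x_0x_m)&\to0,&\|\lambda h(x_0x_m)\|&\to\|\lambda h(x_0)\|>0.
\end{align*}
So for large $m$ inequality \eqref{Equation: comparison} holds for $x_0+x_m$ and fails for $x_0x_m$. This contradicts homogeneity.
\end{proof}

The second lemma deals with sequences tending to $0$. Let $\Psi=\Hom(\C^\times,\T)$ be the group of all homomorphisms, continuous or not.

\begin{definition}\label{Definition: detects}
Let $\vec{x}$ be a sequence in $\C$ with $0\notin\SP(\vec{x})$. A function $\Lambda:\Psi\times\C^\times\to\T$ \emph{detects} $\vec{x}$ if there are $n\in\omega$ and an infinite set $M$ of indices larger than $n$ such that, for every $\psi\in\Psi$,
\begin{equation*}
\lim_{m\in M}\bigl(\Lambda(\psi,x_nx_m)-\Lambda(\psi,x_n+x_m)\bigr)=\psi(x_n).
\end{equation*}
\end{definition}

One should think of $\Lambda(\psi,z)$ as the value of $\psi$ at a leading term of $z$. Note that a function that detects a subsequence of $\vec{x}$ also detects $\vec{x}$.

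\begin{lemma}\label{Lemma: leading}
For every $\Lambda:\Psi\times\C^\times\to\T$ there is a coloring of $\C^\times$ with the following property. If $\vec{x}$ is homogeneous, $|x_n|<1$ for all $n$, and $x_n\to0$, then $\Lambda$ does not detect $\vec{x}$.
\end{lemma}

\begin{proof}
Define $t_\lambda\in\Psi$ by $t_\lambda(z)=\lambda\log|z|\bmod1$. For each $\lambda$, let the color of $z$ record $\gamma(t_\lambda(z))$ and, when $t_\lambda(z)\neq0$, also
\begin{equation*}
\alpha\bigl(\Lambda(N_rt_\lambda,z)\bigr),\qquad\text{where }r=\rho(t_\lambda(z)).
\end{equation*}
Only finitely many colors are used, since $r$ itself is recorded only modulo $4$.

Let $\vec{x}$ be as in the statement, and suppose that $n$ and $M$ witness that $\Lambda$ detects it. Since $\log|x_n|\neq0$, we can choose $\lambda$ such that $t=t_\lambda(x_n)$ is nonzero. The sequence $(t_\lambda(x_m))$ satisfies the hypothesis of Lemma \ref{Lemma: pairs}, because $t_\lambda$ sends products to sums. Hence $t_\lambda(x_m)\to0$, and so $t_\lambda(x_nx_m)\to t$. Since $x_m\to0$ and $t_\lambda$ is continuous, also $t_\lambda(x_n+x_m)\to t$.

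By Lemma \ref{Lemma: rank} there is $r$ with $\|N_rt\|>1/8$ such that $t_\lambda(x_nx_m)$ and $t_\lambda(x_n+x_m)$ both have rank $r$ for infinitely many $m\in M$. Put $\psi=N_rt_\lambda$. For these $m$, homogeneity and \eqref{Equation: arcs} give
\begin{equation*}
\|\Lambda(\psi,x_nx_m)-\Lambda(\psi,x_n+x_m)\|<1/8.
\end{equation*}
But the left-hand side tends to $\|\psi(x_n)\|=\|N_rt\|>1/8$, a contradiction.
\end{proof}

\section{The complex field}\label{Section: complex}

We will construct four functions $\Lambda_0,\ldots,\Lambda_3$ and a function $h:\C^\times\to\R$ that together account for all sequences. Throughout this section $\vec{x}$ denotes an injective sequence in $\C$ with $0\notin\SP(\vec{x})$. Wherever we do not specify a value of some $\Lambda_i$, that value is $0$.

Fix a transcendence basis $B$ of $\C$ over $\Q$. For $b\in B$ let $\partial_b$ be the unique derivation of $\C$ that sends $b$ to $1$ and the other elements of $B$ to $0$. The \emph{support} of $z\in\C$ is
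\begin{equation*}
\supp(z)=\{b\in B:\partial_bz\neq0\}.
\end{equation*}
This is the smallest set $S\subset B$ such that $z$ is algebraic over $\Q(S)$, and in particular it is finite. Indeed, let $S$ be a minimal such set. Then $\partial_bz=0$ for $b\notin S$. On the other hand every $b\in S$ occurs in an irreducible polynomial relation between $z$ and $S$, and differentiating that relation gives $\partial_bz\neq0$.

\begin{lemma}\label{Lemma: variables}
There are functions $\Lambda_0$ and $\Lambda_1$ such that every sequence $\vec{x}$ whose terms have pairwise distinct supports is detected by one of them.
\end{lemma}

\begin{proof}
Fix an injection of $B$ into $2^\omega$ and a linear order of $B$. For a two-element set $P\subset B$, let $\Delta(P)$ be the first coordinate at which the images of its elements differ. Fix a linear order $\prec$ of the two-element subsets of $B$ such that $\Delta(P)<\Delta(P')$ implies $P\prec P'$. For a finite $U\subset B$ with $|U|\geq2$, let $P(U)$ be the $\prec$-largest two-element subset of $U$, and let $b_0(U)<b_1(U)$ be its elements. Note that
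\begin{equation}\label{Equation: pair}
P(U)\subset U'\subset U\quad\text{implies}\quad P(U')=P(U).
\end{equation}
When $|\supp(z)|\geq2$, define
\begin{equation*}
\Lambda_i(\psi,z)=\psi(\partial_bz),\qquad\text{where }b=b_i(\supp(z)).
\end{equation*}

Let $S_n=\supp(x_n)$. We may assume that these sets are nonempty. For $n<m$ put $U_{nm}=S_n\cup S_m$, which has at least two elements, and $P_{nm}=P(U_{nm})$. We pass to a subsequence twice.

First, we may assume that
\begin{equation}\label{Equation: new}
P_{nm}\not\subset S_n\quad\text{for all }n<m.
\end{equation}
Otherwise, by Ramsey's theorem, we could assume that $P_{nm}\subset S_n$ for all $n<m$. Let $D$ be the largest value of $\Delta$ on the pairs from $S_0$. For $0<n<m$ we have $P_{nm}\subset U_{0n}$, and so $\Delta(P_{nm})\leq\Delta(P_{0n})\leq D$. Hence any two points of $\bigcup_{n>0}S_n$ differ at a coordinate that is at most $D$. This union is then finite, although the sets $S_n$ are distinct.

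Second, we may assume that
\begin{equation}\label{Equation: no cancellation}
P_{nm}\subset\supp(x_n+x_m)\cap\supp(x_nx_m)\quad\text{for all }n<m.
\end{equation}
Otherwise, by Ramsey's theorem, we could assume that there are a fixed $i\in\{0,1\}$ and a fixed choice between $D_b(z)=\partial_bz$ and $D_b(z)=(\partial_bz)/z$ such that
\begin{equation*}
D_b(x_n)+D_b(x_m)=0\quad\text{whenever }n<m\text{ and }b=b_i(U_{nm}).
\end{equation*}
Since $b\in U_{nm}$, one of the two summands is nonzero, and hence both are. So $b\in S_n\cap S_m$. By \eqref{Equation: new} the other element of $P_{nm}$ lies outside $S_n$, and therefore in $S_m$. Thus $P_{nm}\subset S_m$, and \eqref{Equation: pair} shows that $b=b_i(S_m)$ depends only on $m$. Taking $n=0$, we see that $b_i(S_m)$ belongs to the finite set $S_0$ for every $m>0$. Choose three positive indices $m$ for which $b_i(S_m)$ is the same element $b$. The three corresponding numbers $D_b(x_m)$ are nonzero, and any two of them add up to $0$. This is impossible.

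The supports of $x_0+x_m$ and $x_0x_m$ are contained in $U_{0m}$. By \eqref{Equation: no cancellation} and \eqref{Equation: pair}, the pair selected from either support is $P_{0m}$. By \eqref{Equation: new} there are $i\in\{0,1\}$ and an infinite set $M$ such that $b=b_i(U_{0m})$ is not in $S_0$ whenever $m\in M$. For such $m$ we have $\partial_bx_0=0$, and so
\begin{equation*}
\partial_b(x_0x_m)=x_0\,\partial_bx_m=x_0\,\partial_b(x_0+x_m).
\end{equation*}
Hence $\Lambda_i(\psi,x_0x_m)-\Lambda_i(\psi,x_0+x_m)=\psi(x_0)$ for all $\psi\in\Psi$ and $m\in M$.
\end{proof}

It remains to treat sequences of constant support. For a finite $S\subset B$, we call $\vec{x}$ an \emph{$S$-sequence} if every element of $\SP(\vec{x})$ has support exactly $S$.

\begin{remark}\label{Remark: S-sequence}
If all terms of $\vec{x}$ have support $S$, then $\vec{x}$ has a subsequence that is an $S$-sequence. Indeed, for $b\in S$ the pairs $n<m$ with $\partial_b(x_n+x_m)=0$ form a graph with no triangles, as in the preceding proof. The same holds for the pairs with $\partial_b(x_nx_m)=0$. Now apply Ramsey's theorem $2|S|$ times.
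\end{remark}

We define $\Lambda_2$, $\Lambda_3$, and $h$ separately on the nonzero numbers of each given support. So fix a finite $S\subset B$, let $F=\Q(S)$, and let $\overline{F}$ be the algebraic closure of $F$ in $\C$. The field $\overline{F}$ is countable.

\begin{lemma}\label{Lemma: degree}
One can define $\Lambda_2$ on the numbers of support $S$ so that it detects every $S$-sequence that is not contained in a finite extension of $F$.
\end{lemma}

\begin{proof}
Write $\overline{F}$ as the union of a chain $F=E_0\subset E_1\subset\cdots$ of finite extensions of $F$. For each $l$, choose a generator of every one-dimensional subspace of the $E_l$-vector space $\overline{F}/E_l$. If $z\in E_{l+1}\setminus E_l$, then $z+E_l$ is a multiple of exactly one chosen generator. Let $\mu(z)\in E_l^\times$ be the coefficient, and put $\Lambda_2(\psi,z)=\psi(\mu(z))$.

If $x\in E_l^\times$ and $y\in E_{l+1}\setminus E_l$, then $x+y$ and $xy$ also belong to $E_{l+1}\setminus E_l$, and
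\begin{equation*}
\mu(x+y)=\mu(y),\qquad\mu(xy)=x\,\mu(y).
\end{equation*}
For a sequence as in the statement, this applies to $x=x_0$ and $y=x_m$ for infinitely many $m$. For these $m$ the difference in Definition \ref{Definition: detects} equals $\psi(x_0)$.
\end{proof}

Next we list some absolute values $|\cdot|_0,|\cdot|_1,\ldots$ of $F$.
\begin{itemize}
\item If $S=\emptyset$, then $|\cdot|_0$ is the usual absolute value of $\Q$, and the $|\cdot|_i$ for $i\geq1$ enumerate the $p$-adic ones.
\item If $S\neq\emptyset$, choose $t\in S$ and write $F=k(t)$ with $k=\Q(S\setminus\{t\})$. Let $|f|_0=e^{\deg f}$, and let the $|\cdot|_i$ for $i\geq1$ enumerate the absolute values attached to the monic irreducible polynomials of $k[t]$.
\end{itemize}
Except for the usual absolute value of $\Q$, all of these are non-Archimedean and discrete. Let $V_i$ be the set of extensions of $|\cdot|_i$ to $\overline{F}$. For $w\in V_i$ we write $|z|_w$ for the value of $w$ at $z$, and we put
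\begin{equation*}
H_i(z)=\max_{w\in V_i}|z|_w.
\end{equation*}

We use the following standard facts, see \cite[Chapter XII]{Lang}. For any one $w\in V_i$, the number $H_i(z)$ is the largest value of $w$ at the conjugates of $z$ over $F$. On a finite extension of $F$ the absolute value $|\cdot|_i$ has finitely many extensions, and they are discrete if $|\cdot|_i$ is. Finally, for $i\geq1$ one has $H_i(z)\leq1$ if and only if the coefficients of the minimal polynomial of $z$ over $F$ have absolute value at most $1$ for $|\cdot|_i$. Applying the last fact to $z$ and $1/z$, we obtain that
\begin{equation}\label{Equation: units}
\text{if }z\in\overline{F}^\times\text{ and }i\text{ is large enough, then }|z|_w=1\text{ for all }w\in V_i.
\end{equation}

The \emph{top pole} $\tau(z)$ of $z\in\overline{F}^\times$ is the largest $i\geq1$ with $H_i(z)>1$, or $0$ if there is no such $i$. For nonzero $z$ of support $S$ we define
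\begin{equation*}
h(z)=\log H_{\tau(z)}(z).
\end{equation*}

\begin{lemma}\label{Lemma: poles}
One can define $\Lambda_3$ on the numbers of support $S$ so that it detects every $S$-sequence $\vec{x}$ for which $\tau(x_m)$ is unbounded.
\end{lemma}

\begin{proof}
The group $X=\Hom(\overline{F}^\times,\T)$ is compact and metrizable in the topology of pointwise convergence. Fix a compatible metric. For $i\geq1$ and $w\in V_i$, consider the subgroup
\begin{equation*}
U_w=\{g\in\overline{F}^\times:|g-1|_w<1\},
\end{equation*}
and let $X_w$ be the closed subgroup of $X$ consisting of the characters that vanish on $U_w$. For $\psi\in\Psi$, choose a point $\psi_w$ of $X_w$ that is nearest to the restriction of $\psi$ to $\overline{F}^\times$.

We claim that if $w_m\in V_{i_m}$ and $i_m\to\infty$, then
\begin{equation}\label{Equation: approximation}
\psi_{w_m}(g)\to\psi(g)\quad\text{for every }g\in\overline{F}^\times.
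\end{equation}
The characters of $\overline{F}^\times/U_w$ separate its points. So the Fourier coefficient of the Haar probability measure of $X_w$ at $g$ is $1$ if $g\in U_w$, and is $0$ otherwise. If $g\neq1$, then \eqref{Equation: units} applied to $g-1$ shows that $g\notin U_{w_m}$ for large $m$. Hence the Haar measures of the groups $X_{w_m}$ converge weakly to the Haar measure of $X$. The latter is positive on nonempty open sets, so every nonempty open subset of $X$ meets $X_{w_m}$ for all large $m$. This proves the claim.

Fix a choice function on the nonempty subsets of $\bigcup_iV_i$. When $\tau(z)\geq1$, let $w(z)$ be the element that it selects from
\begin{equation*}
W(z)=\{w\in V_{\tau(z)}:|z|_w=H_{\tau(z)}(z)\},
\end{equation*}
and define $\Lambda_3(\psi,z)=\psi_{w(z)}(z)$.

Now let $\vec{x}$ be as in the statement, and put $x=x_0$. By \eqref{Equation: units} there is $i_0\geq1$ such that $|x|_w=1$ whenever $i\geq i_0$ and $w\in V_i$. Let $y=x_m$ be a term with $\tau(y)\geq i_0$. For $i\geq i_0$ and $w\in V_i$ we have $|xy|_w=|y|_w$. Moreover $|x+y|_w=|y|_w$ if $|y|_w>1$, and $|x+y|_w\leq1$ otherwise. It follows that $y$, $x+y$, and $xy$ have the same top pole and the same set $W$. In particular they select the same absolute value $w=w(y)$. As $|x/y|_w<1$, we have $(x+y)/y\in U_w$, and so $\psi_w(x+y)=\psi_w(y)$. Therefore
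\begin{equation*}
\Lambda_3(\psi,xy)-\Lambda_3(\psi,x+y)=\psi_w(xy)-\psi_w(y)=\psi_w(x).
\end{equation*}
By \eqref{Equation: approximation}, this tends to $\psi(x)$ along any set of indices $m$ on which $\tau(x_m)\to\infty$.
\end{proof}

\begin{lemma}\label{Lemma: bounded poles}
Let $\vec{x}$ be an $S$-sequence that is contained in a finite extension $E$ of $F$, and suppose that $\tau(x_m)$ is bounded. Then a subsequence of $\vec{x}$ satisfies conditions \textup{(1)} and \textup{(2)} of Lemma \ref{Lemma: comparison} for the function $h$.
\end{lemma}

\begin{proof}
We may assume that $\tau(x_n)$ has a constant value $i$. Since $|\cdot|_i$ has finitely many extensions to $E$, we may also assume that a single one of them, say $w$, satisfies $|x_n|_w=H_i(x_n)$ for all $n$. Then for $n<m$
\begin{equation*}
H_i(x_nx_m)=H_i(x_n)H_i(x_m),
\end{equation*}
while $H_j(x_nx_m)\leq1$ and $H_j(x_n+x_m)\leq1$ for all $j>i$. Hence $\tau(x_nx_m)=i$, and $h(x_nx_m)=h(x_n)+h(x_m)$.

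We check that, after passing to a subsequence, the numbers $h(x_n)$ are positive, and are either constant or tend to infinity. Suppose first that $i=0$ and $S=\emptyset$. Then the $x_n$ are distinct algebraic integers of the number field $E$. Only finitely many such integers have all their conjugates below a given bound, so $h(x_n)\to\infty$.

In the other cases the numbers $h(x_n)=\log|x_n|_w$ lie in a discrete subgroup of $\R$, so it is enough to see that they are positive. For $i\geq1$ this holds by the definition of $\tau$. If $i=0$ and $S\neq\emptyset$, then the minimal polynomial of $x_n$ over $F$ has coefficients in $k[t]$. If we had $H_0(x_n)\leq1$, these coefficients would have degree at most $0$. Then $x_n$ would be algebraic over $k$, contrary to $t\in\supp(x_n)$.

Thus (1) holds, and so does (2) when $h(x_n)$ is constant. Suppose that $h(x_n)\to\infty$. The triangle inequality gives
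\begin{equation*}
|H_i(x_0+x_m)-H_i(x_m)|\leq H_i(x_0).
\end{equation*}
So $\tau(x_0+x_m)=i$ for large $m$, and $H_i(x_0+x_m)/H_i(x_m)\to1$. This is the second alternative in (2).
\end{proof}

\section{The main theorem}\label{Section: main}

\begin{proof}[Proof of Theorem \ref{Theorem: null}]
Let $c$ be the product of the following seven colorings, each restricted to $K^\times$:
\begin{itemize}
\item the coloring $z\mapsto\alpha(\log|z|)$;
\item the colorings given by Lemma \ref{Lemma: comparison} for $z\mapsto\log|z|$ and for the function $h$ of Section \ref{Section: complex};
\item the colorings given by Lemma \ref{Lemma: leading} for $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3$.
\end{itemize}
Suppose that $\vec{x}$ is $\nu$-null and homogeneous for $c$. We may assume that $x_n$ converges to some $\theta\in\C\cup\{\infty\}$.

If $\theta\notin\{0,\infty\}$, then $\log|x_n+x_m|-\log|x_n|$ tends to $\log2$ as $n$ and $m$ tend to infinity. The logarithm here is the natural one, so $\|\log2\|>1/8$. This contradicts \eqref{Equation: arcs}.

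If $\theta=\infty$, we may assume that $|x_n|>1$ for all $n$. Then $\log|z|$ satisfies conditions (1) and (2) of Lemma \ref{Lemma: comparison} along $\vec{x}$, which is impossible.

Finally let $\theta=0$, and assume that $|x_n|<1$ for all $n$. By Lemma \ref{Lemma: leading}, none of the functions $\Lambda_i$ detects $\vec{x}$. By Lemma \ref{Lemma: variables}, no subsequence has pairwise distinct supports, and so some subsequence has a constant support $S$. By Remark \ref{Remark: S-sequence} we may assume that $\vec{x}$ is an $S$-sequence. Lemma \ref{Lemma: degree} now shows that $\vec{x}$ lies in a finite extension of $\Q(S)$, and Lemma \ref{Lemma: poles} shows that $\tau(x_m)$ is bounded. Lemma \ref{Lemma: bounded poles} then provides a subsequence of the kind excluded by Lemma \ref{Lemma: comparison} for $h$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Theorem: complex} and \ref{Theorem: number fields}]
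For $K=\C$, take the norm $\nu$ and the coloring of Proposition \ref{Proposition: complex null}. For a number field $K$, which we regard as a subfield of $\C$, take those of Proposition \ref{Proposition: number field null}. Form the product with the coloring that Theorem \ref{Theorem: null} provides for $\nu$, and give $0$ a color of its own.

Suppose that $\vec{x}$ is injective and that the set in the statement of the theorem is monochromatic. This set has a nonzero element, so it omits $0$. It contains $\SP(\vec{x})$, so $\vec{x}$ is homogeneous. By the corresponding proposition $\vec{x}$ is also $\nu$-null, contrary to Theorem \ref{Theorem: null}.
\end{proof}

For bounded sequences, pairwise sums suffice in all of $\C$.

\begin{corollary}
There is a coloring of $\C^\times$ with no bounded homogeneous sequence.
\end{corollary}

\begin{proof}
Use the coloring $c$ above for the norm $\nu(z)=|z|$. A bounded sequence has a convergent subsequence. If the limit is $0$, this subsequence is $\nu$-null. A nonzero limit is excluded by the first case in the proof of Theorem \ref{Theorem: null}, which makes no use of $\nu$.
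\end{proof}

We do not know whether Theorem \ref{Theorem: number fields} holds with $\R$ in place of $K$.

\begin{remark}
The theorem of \cite{BHL} states that, if $(0,1)$ is partitioned into finitely many measurable sets, or into finitely many sets with the Baire property, then one piece contains $\FS(\vec{x})\cup\FP(\vec{x})$ for some sequence $\vec{x}$. Such a sequence tends to $0$, and so it has an injective subsequence. Hence every coloring as in Theorem \ref{Theorem: complex} has, on $(0,1)$, a nonmeasurable color class and a color class without the Baire property.
\end{remark}

\section{Ultrafilters}\label{Section: ultrafilters}

Every field of characteristic zero and cardinality at most $2^{\aleph_0}$ embeds in $\C$. This gives the following immediate consequence of Theorem \ref{Theorem: complex}, which applies for instance to the $p$-adic fields.

\begin{corollary}\label{Corollary: fields}
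The conclusion of Theorem \ref{Theorem: complex} holds in every field of characteristic zero and cardinality at most $2^{\aleph_0}$, with a number of colors that does not depend on the field.
\end{corollary}

Both operations of a field $K$ extend to the space $\beta K$ of ultrafilters on the discrete set $K$. Namely, $A\in p+q$ if $\{x:-x+A\in q\}\in p$, and $A\in p\cdot q$ if $\{x:x^{-1}A\in q\}\in p$, where $x^{-1}A=\{y:xy\in A\}$. An ultrafilter is \emph{strongly summable} if it has a base of sets of the form $\FS(\vec{x})$, and \emph{strongly productive} if it has a base of sets of the form $\FP(\vec{x})$.

\begin{corollary}
Let $K$ be a field of characteristic zero and cardinality at most $2^{\aleph_0}$. There is no nonprincipal $p\in\beta K$ with $p+p=p=p\cdot p$. In particular no nonprincipal ultrafilter on $K$ is both strongly summable and strongly productive.
\end{corollary}

\begin{proof}
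Suppose that $p$ is such an idempotent, and let $A\in p$ be a color class of the coloring in Corollary \ref{Corollary: fields}. The sets
\begin{equation*}
A^\star=\{x\in A:-x+A\in p\}\qquad\text{and}\qquad D=\{x:x^{-1}A\in p\}
\end{equation*}
belong to $p$, and $-s+A^\star\in p$ for every $s\in A^\star$ by \cite[Lemma 4.14]{Hindman-Strauss}. We can therefore choose distinct $x_0,x_1,\ldots$ recursively so that $x_m$ lies in $A^\star\cap D$, in $x_n^{-1}A$ for all $n<m$, and in $-s+A^\star$ for all finite sums $s$ of $x_0,\ldots,x_{m-1}$. Then $A$ contains $\FS(\vec{x})$ and all the products $x_nx_m$ with $n<m$, a contradiction.

For the last assertion, recall that strongly productive ultrafilters on an abelian group are idempotent \cite[Theorem 1.1]{FL}. Apply this to $(K,+)$ and to $(K^\times,\cdot)$.
\end{proof}

\end{document}
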